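\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Short Existence Proof for Disclosure with Costly Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender covertly buys evidence, then decides whether to pay for its certification. Whitmeyer and Zhang (2022) show that this game always has an equilibrium and may have several. We prove their theorem directly, without solving the sender's problem. The lowest price for silence undervalues it and the highest overvalues it. At some price the sender has best replies on both sides, and a mixture of the two is an equilibrium. The argument needs no duality, no uniqueness of best replies, and no appeal to a fixed-point theorem.
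\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C62; C72; D82; D83

\section{Introduction}

This paper gives a short proof of the main theorem of \citet{wz}, henceforth WZ. In their game, a sender chooses what to learn about an unknown state, pays more for finer information, and can have her finding certified for a fee. Think of a manager who privately commissions an appraisal of an asset. If she releases no certificate, the market has to put a price on her silence.

The existence of an equilibrium is not immediate, because the price of silence determines what the sender learns, and what she learns determines the correct price of silence. An attempt to close this loop meets two obstacles. First, the sender optimizes over a set of distributions, and it is not clear that her solution is unique or moves continuously with the price. Second, the expected state given silence is undefined when she is never silent.

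WZ deal with both by analyzing the sender's problem in detail. They show that an optimum has at most two realizations, use duality to show that it is unique, and deduce that the lower realization is continuous in the price. After separating out the cases in which the sender learns nothing, they apply Brouwer's theorem.

We find that all of these steps can be skipped. For the first obstacle, we let the sender choose the \emph{joint} distribution of her evidence and her disclosure decision. Her payoff is linear in this object, so her best replies form a convex set, and it does not matter how many there are. For the second, we multiply Bayes' rule through by the probability of silence. The resulting condition is linear in the same object, and it holds automatically when silence is off path. Existence then follows from the fact that two disjoint nonempty closed sets cannot cover $[0,1]$.

After a review of related work, Section \ref{model} recalls the model and Section \ref{main} presents the theorem. Section \ref{pareto} adds a short proof of WZ's other theorem, on vanishing costs, and Section \ref{discus} comments on scope. Equilibrium is defined in Appendix \ref{eqdef}, and the proofs are in Appendix \ref{omit}. The proof of the main theorem, in Appendix \ref{mainproof}, uses no other result of this paper or of WZ.

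\subsection{Related Work}

The closest paper is WZ. The model and the results stated below are theirs; our contribution is the proofs. Their proof of the main theorem (their Theorem 4.4), the only one we know of, relies on the price functions of \citet{dm} and a feasibility lemma of \citet{absy}. We use neither. Our example of multiplicity is their uniform--quadratic example, written for a general prior.

\citet{dks} characterize equilibria with covert test design by a minimum principle. As WZ explain, that principle does not carry over to costs that vary with the test. \citet{shishkin} and \citet{escude} study flexible but free evidence. With exogenous evidence, \citet{bch} reduce equilibrium to one equation in the price of silence and prove existence, and \citet[Lemma J.4]{gt} obtain existence in finite disclosure games from a fixed point of a correspondence.

Our tools are all old. Treating a strategy as a joint distribution is the idea of \citet{mw}. Clearing the denominator in Bayes' rule is familiar from \citet{jk}. The argument with two closed sets is the folklore proof of the one-dimensional case of the theorem of \citet{kakutani}, and \citet{komiya} uses a similar one to prove Sion's minimax theorem. Once our reformulation is in place, one could also finish with the infinite-dimensional fixed-point theorem of \citet{glicksberg}. That would require the same compactness and continuity checks, and would replace a few elementary lines with a much deeper result.

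\section{The Model}\label{model}

We adopt WZ's model. The state $\theta\in[0,1]$ has a strictly log-concave cdf $F$, with a positive density and mean $\mu$. The sender (she) chooses a signal whose realization $x$ is her posterior mean. In their formulation this amounts to choosing the distribution $G$ of $x$ from the set $\mathcal{M}(F)$ of mean-preserving contractions of $F$. These are the distributions on $[0,1]$ such that
\begin{equation}\label{mpc}
\int (t-x)^+\,dG(x)\le\int (t-x)^+\,dF(x)\quad\text{for all $t\in[0,1]$, with equality at $t=1$.}
\end{equation}
Every such $G$ has mean $\mu$, and the point mass $\delta_\mu$ corresponds to learning nothing.

Choosing $G$ costs $C(G)=\kappa\int c\,dG$, where $\kappa>0$ and $c$ is strictly convex and bounded on $(0,1)$, with $c(\mu)=0$. By Jensen's inequality, $C\ge0$. We may take $c$ to be continuous on $[0,1]$.\footnote{A bounded convex function on $(0,1)$ is continuous and has finite limits at $0$ and $1$. Setting $c(0)$ and $c(1)$ equal to these limits preserves strict convexity. It also changes no cost: a posterior mean of $0$ or $1$ reveals that the state takes that value, which happens with probability zero. WZ further assume that $c$ is twice differentiable, which we do not need.}

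Having seen $x$, the sender either certifies it, for a fee $\gamma>0$, or stays silent. The receiver (he) then picks $a\in[0,1]$ and gets $-(a-\theta)^2$, while the sender gets $a$ less her expenses. The receiver therefore answers a certificate $x$ with the action $x$. Unless we say otherwise, acquisition is \textbf{covert}: he does not see $G$. His answer to silence is then a single number $\alpha\in[0,1]$, which we call the \textbf{price} of silence. In an equilibrium, the sender's behavior is optimal given $\alpha$, and $\alpha$ obeys Bayes' rule whenever silence has positive probability.

\section{Main Analysis}\label{main}

\subsection{Covert Evidence Acquisition}

Let $s=1$ if the sender is silent and $s=0$ if she certifies. A \textbf{plan} is a distribution $\sigma$ of $(x,s)$ on $[0,1]\times\{0,1\}$ whose first marginal lies in $\mathcal{M}(F)$. Evidence $G$ and a certification rule $d$ induce a plan. Conversely, every plan is induced by its first marginal and the rule $d(x)=\Prob_\sigma(s=0\mid x)$. Write $\Sigma$ for the set of plans, and define
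\[
U(\sigma,\alpha)\coloneqq\E_\sigma\big[s\alpha+(1-s)(x-\gamma)-\kappa c(x)\big],
\qquad
D(\sigma,\alpha)\coloneqq\E_\sigma\big[s(\alpha-x)\big].
\]
Here $U$ is the sender's payoff, and $D$ is the expected amount by which the receiver overpays for silence. If silence has positive probability, $D=0$ is Bayes' rule. If it does not, $D=0$ for every $\alpha$. Thus, we are looking for a pair $(\sigma,\alpha)$ with
\begin{equation}\label{star}\tag{$\star$}
\sigma\in B(\alpha)\coloneqq\argmax_{\sigma'\in\Sigma}U(\sigma',\alpha)
\qquad\text{and}\qquad D(\sigma,\alpha)=0.
\end{equation}

\begin{theorem}[WZ, Theorem 4.4]\label{maintheorem}
For all $F$, $c$, $\kappa$ and $\gamma$, the game has an equilibrium. For some of them, it has equilibria with different outcomes.
\end{theorem}

The proof runs as follows. Call a price low if $D\le0$ for some best reply to it, and high if $D\ge0$ for some best reply to it. Every price is low or high, $0$ is low, and $1$ is high. Both properties survive limits, so some price has both. Mixing the two best replies at that price sets $D$ to zero. For multiplicity, we check that when evidence is expensive, the sender may learn nothing and stay silent, or learn nothing and certify.

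\subsection{The Form of (Covert) Equilibria}

WZ's fixed point comes with a description of the sender's evidence (their Propositions 4.3 and B.3). Existence does not require this description, but it is easily recovered afterwards by their pooling argument.

\begin{proposition}\label{form}
In every equilibrium, $x=\E[x\mid s]$ almost surely, and one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep,topsep=0pt]
\item $G=\delta_\mu$, the sender is silent, and $\alpha=\mu$;
\item $G=\delta_\mu$, the sender certifies, and $\alpha$ can be taken to be $0$;
\item $G$ has two points of support, the lower of which is $\alpha<\mu$, and the sender is silent at the lower and certifies the higher.
\end{enumerate}
\end{proposition}

In particular, although our proof mixes plans, the equilibrium it delivers involves no random disclosure.

\subsection{Overt Evidence Acquisition}

WZ's main theorem concerns the covert game, but existence when the receiver observes $G$ follows as well. Run the existence proof with $\{G\}$ in place of $\mathcal{M}(F)$. This gives a continuation equilibrium after each $G$ in which, since $D=0$, the sender earns $\mu-\gamma\Prob(s=0)-C(G)\le\mu$. After $\delta_\mu$, select the continuation in which she is silent and $\alpha=\mu$. It pays her $\mu$, so learning nothing is optimal. This is the outcome in WZ's Proposition 4.9.

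\section{The Pareto-Worst Limit}\label{pareto}

WZ's second theorem can also be proved without solving the sender's problem. Let $\gamma<1-\mu$, as they do. Let $t^*\in(0,1)$ be the unique solution of
\[
t-\E[\theta\mid\theta\le t]=\gamma,
\]
and put $\alpha^*\coloneqq t^*-\gamma$. Denote by $\sigma^*$ the plan in which the sender learns only whether $\theta\le t^*$ and is silent exactly in that event.

\begin{theorem}[WZ, Theorem 5.2]\label{limit}
If $\kappa_n\downarrow0$ and $(\sigma_n,\alpha_n)$ is an equilibrium for $\kappa_n>0$, then $\sigma_n\to\sigma^*$ weakly and $\alpha_n\to\alpha^*$. When $\kappa=0$, $(\sigma^*,\alpha^*)$ is an equilibrium, and no equilibrium gives either player less.
\end{theorem}

Intuitively, the sender can always learn whether $\theta\le\alpha+\gamma$ at a cost of order $\kappa$. Her expected loss from disclosing on the wrong side of this threshold is therefore at most of order $\kappa$, and Bayes' rule identifies the threshold in the limit.

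\section{Discussion}\label{discus}

The existence proof rests on three facts:
\begin{enumerate}[noitemsep,topsep=0pt]
\item The set of plans is nonempty, compact and convex.
\item $U$ and $D$ are continuous, and affine in the plan.
\item $D(\cdot,0)\le0\le D(\cdot,1)$.
\end{enumerate}
It therefore applies to any prior on $[0,1]$, any continuous $c$, and any $\kappa,\gamma\ge0$, and with any nonempty closed convex subset of $\mathcal{M}(F)$ as the feasible evidence. It also covers the friction of \citet{dye}, in which the test independently fails with probability $\rho$. Then $D$ becomes $\rho(\alpha-\mu)+(1-\rho)\E_\sigma[s(\alpha-x)]$, $U$ changes similarly, and the three facts still hold.

The argument does not say whether the sender's best reply is unique, or when her evidence partitions the states into intervals. Those questions are the proper use for WZ's duality analysis.

\appendix

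\section{Equilibrium Definition}\label{eqdef}

A certification rule is a Borel function $d\colon[0,1]\to[0,1]$ giving the probability that $x$ is certified. A \textbf{covert equilibrium} consists of evidence $G\in\mathcal{M}(F)$, a rule $d$ and a price $\alpha\in[0,1]$ such that
\begin{enumerate}[label=(E\arabic*),noitemsep,topsep=0pt]
\item $(G,d)$ maximizes $\int\big[d(x)(x-\gamma)+(1-d(x))\alpha\big]\,dG(x)-C(G)$;
\item $\alpha=\int x(1-d)\,dG\big/\int(1-d)\,dG$ whenever the denominator is positive;
\item $d(x)=1$ for every $x>\alpha+\gamma$, and $d(x)=0$ for every $x<\alpha+\gamma$.
\end{enumerate}
Conditions (E1) and (E2) restate the definition in WZ's Appendix A: the sender picks a signal inducing $G$ and uses $d$ after every signal, and the receiver's expectation and action are $x$ after the certificate $x$ and $\alpha$ after silence. Together they say that $\alpha$ and the induced plan satisfy \eqref{star}. Condition (E3) makes disclosure optimal at every realization, including those reached only after a deviation. Our statements about all equilibria use only (E1) and (E2).

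\section{Omitted Proofs}\label{omit}

\subsection{Theorem \ref{maintheorem} Proof}\label{mainproof}

\begin{proof}
\emph{Existence.} In the weak topology, the distributions on $[0,1]\times\{0,1\}$ form a compact metrizable space. The constraints \eqref{mpc} are linear and closed, so $\Sigma$ is compact and convex. It is nonempty because $\delta_\mu\in\mathcal{M}(F)$. Each of $U$ and $D$ has the form $\alpha\E_\sigma[s]+\E_\sigma[\varphi(x,s)]$ with $\varphi$ continuous, so each is jointly continuous and affine in $\sigma$. Hence $B(\alpha)$ is nonempty and convex for every $\alpha$. Let
\begin{align*}
A_-&\coloneqq\{\alpha\in[0,1]: D(\sigma,\alpha)\le0\text{ for some }\sigma\in B(\alpha)\},\\
A_+&\coloneqq\{\alpha\in[0,1]: D(\sigma,\alpha)\ge0\text{ for some }\sigma\in B(\alpha)\}.
\end{align*}
These sets cover $[0,1]$. Since $0\le x\le1$, we have $0\in A_-$ and $1\in A_+$. Both sets are closed: if $\alpha_n\to\alpha$ with witnesses $\sigma_n$, then $\sigma_n\to\sigma$ along a subsequence, and both the inequalities $U(\sigma_n,\alpha_n)\ge U(\sigma',\alpha_n)$, $\sigma'\in\Sigma$, and the weak sign of $D(\sigma_n,\alpha_n)$ pass to the limit.

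Because $[0,1]$ is connected, some $\alpha$ lies in both sets. Take $\sigma_-,\sigma_+\in B(\alpha)$ with $D(\sigma_-,\alpha)\le0\le D(\sigma_+,\alpha)$. Some convex combination $\sigma$ of the two has $D(\sigma,\alpha)=0$, and it belongs to $B(\alpha)$. This is \eqref{star}, so any $(G,d)$ inducing $\sigma$ satisfies (E1) and (E2). Finally, $d$ can violate (E3) only on a $G$-null set, since otherwise correcting it would strictly raise the sender's payoff. Correcting it on that null set leaves $\sigma$ unchanged and gives an equilibrium.

\medskip
\emph{Multiplicity.} Take any prior, $c(x)=(x-\mu)^2$, any $\gamma\in(0,\mu)$, and $\kappa$ so large that $\frac1{4\kappa}\le\min\{\gamma,\mu-\gamma\}$. Write $z=x-\mu$. Since $|z|-\kappa z^2\le\frac1{4\kappa}$, the sender's net payoff at any realization $x$ is at most
\begin{align*}
\max\{\mu,x-\gamma\}-\kappa z^2&=\mu+(z-\gamma)^+-\kappa z^2\le\mu &&\text{if }\alpha=\mu,\\
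\max\{0,x-\gamma\}-\kappa z^2&=x-\gamma+\big(-z-(\mu-\gamma)\big)^+-\kappa z^2\le x-\gamma &&\text{if }\alpha=0.
\end{align*}
Taking expectations, no plan earns more than $\mu$ in the first case or more than $\mu-\gamma$ in the second. Learning nothing and staying silent attains the first bound. Learning nothing and certifying attains the second. In both cases $D=0$, so with rules obeying (E3), these are two equilibria with different outcomes.
\end{proof}

\subsection{Proposition \ref{form} Proof}

\begin{proof}
Replace $x$ by $\E[x\mid s]$, keeping $s$. By Jensen's inequality \eqref{mpc} still holds, so the result is a plan. The payoff gross of the acquisition cost is unchanged. Because $c$ is strictly convex, that cost falls strictly unless $x=\E[x\mid s]$ almost surely. Optimality therefore forces this equality.

If the sender is always silent, then $G=\delta_\mu$, and $\alpha=\mu$ by (E2). If she is never silent, then again $G=\delta_\mu$. Lowering $\alpha$ to $0$ leaves her payoff unchanged and makes no deviation more attractive, so \eqref{star} is preserved. Otherwise there is one silent realization and one certified realization. The former equals $\alpha$ by (E2), and the latter is at least $\alpha+\gamma$ by (E1). They average to $\mu$, so $\alpha<\mu$.
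\end{proof}

\subsection{Theorem \ref{limit} Proof}

\begin{proof}
\emph{The threshold.} This step is standard; see \citet{bb}. For $t>0$ let $\xi(t)\coloneqq t-\E[\theta\mid\theta\le t]$. On $(0,1]$,
\[
\xi(t)=\int_0^t\frac{F(t-u)}{F(t)}\,du.
\]
The integrand is positive for $u<t$ and, by log-concavity, nondecreasing in $t$, so $\xi$ is strictly increasing there. Moreover, $\xi$ is continuous, $\xi(t)\le t$, and $\xi(t)=t-\mu>\gamma$ for $t\ge1$. Hence $\xi(t)=\gamma$ has exactly one positive solution $t^*$, and $t^*<1$.

\medskip
\emph{A deviation.} Consider an equilibrium for some $\kappa\ge0$, and let $t=\alpha+\gamma$. Since $\E[\theta\mid x,s]=x$, any strategy earns
\begin{equation}\label{gross}
\mu-\gamma+\E[s(t-\theta)]
\end{equation}
gross of the acquisition cost. The sender could learn only whether $\theta\le t$ and be silent exactly in that event, at a cost of at most $\kappa\max c$. This deviation is unprofitable and her equilibrium cost is nonnegative, so
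\[
\E\big[\,|t-\theta|\,|\one_{\{\theta\le t\}}-s|\,\big]=\E\big[(t-\theta)(\one_{\{\theta\le t\}}-s)\big]\le\kappa\max c.
\]
Consequently, for every $\varepsilon>0$,
\begin{equation}\label{bound}
\Prob\big(s\ne\one_{\{\theta\le t\}}\big)\le\Prob\big(|\theta-t|\le\varepsilon\big)+\frac{\kappa\max c}{\varepsilon}.
\end{equation}

\medskip
\emph{Convergence.} Take equilibria for $\kappa_n\to0$, allowing $\kappa_n=0$. Consider any subsequence along which $\alpha_n+\gamma$ converges, say to $t\ge\gamma$. As $F$ is atomless, \eqref{bound} gives $\Prob(s_n\ne\one_{\{\theta\le t\}})\to0$. Since $F(t)>0$, silence eventually has positive probability, and (E2) yields
\[
t-\gamma=\lim\E[\theta\mid s_n=1]=\E[\theta\mid\theta\le t].
\]
Thus $t=t^*$. The prices are bounded, so along the whole sequence
\begin{equation}\label{conv}
\alpha_n\to\alpha^*\qquad\text{and}\qquad\Prob\big(s_n\ne\one_{\{\theta\le t^*\}}\big)\to0.
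\end{equation}
If every $\kappa_n$ is positive, Proposition \ref{form} gives $x_n=\E[\theta\mid s_n]$. Because $0<F(t^*)<1$, \eqref{conv} implies that the two realizations and their probabilities converge to those of $\sigma^*$.

\medskip
\emph{Free evidence.} Let $\kappa=0$. The plan $\sigma^*$ maximizes \eqref{gross} at $t=t^*$, and $\alpha^*=\E[\theta\mid\theta\le t^*]$, so $(\sigma^*,\alpha^*)$ is an equilibrium. Applying \eqref{conv} to a constant sequence shows that every equilibrium has $\alpha=\alpha^*$ and $s=\one_{\{\theta\le t^*\}}$ almost surely. By \eqref{gross}, the sender's payoff is the same in all of them. In each, the receiver observes $s$, and so can secure his payoff from $(\sigma^*,\alpha^*)$ by playing $\E[\theta\mid s]$.
\end{proof}

\end{document}
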